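# The law of a quadratic harness bridge: uniqueness and its failure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryc and Wesołowski showed that a bridge of a quadratic harness can be transformed into a standard quadratic harness with explicit parameters $(\eta,\theta,\sigma,\tau,\gamma)$. They conjectured that these parameters determine the law. For $\gamma\le 1-2\sqrt{\sigma\tau}$ we prove this under a fourth-moment assumption, which is automatic when $\sqrt{\sigma\tau}\le 9/10$, and we identify the law of every bridge. For every larger admissible $\gamma$ we disprove the conjecture, with counterexamples that fill an open subset of $\mathbb R^5$. We also prove that moments of all orders below the optimal exponent $2+1/\sqrt{\sigma\tau}$ are finite.

## 1. Introduction

### 1.1. Setting

Throughout, $\eta,\theta\in\mathbb R$ and
$$\sigma,\tau\ge0,\qquad \omega:=\sigma\tau<1,\qquad s:=\sqrt{\omega},\qquad -1<\gamma\le 1+2s .$$
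We call $\gamma\le1-2s$ the *lower range* and $\gamma>1-2s$ the *upper range*. Put
$$K(a,b)=1+\theta a+\eta b+\tau a^2+\sigma b^2-(1-\gamma)ab,$$
$$K_{r,u}(x,y)=K\Big(\frac{y-x}{u-r},\frac{ux-ry}{u-r}\Big),\qquad D(r,u)=u(1+\sigma r)+\tau-\gamma r .$$
Then $D(r,u)=D(r,r)+(u-r)(1+\sigma r)>0$ for $0\le r<u$.

For a square-integrable process $X$, let $\mathcal F_{r,u}$ be generated by the $X_t$ with $t\notin(r,u)$. Consider, for $r<t<u$, the conditions
$$
\begin{aligned}
E[X_t\mid\mathcal F_{r,u}]&=\frac{u-t}{u-r}X_r+\frac{t-r}{u-r}X_u,\\
\operatorname{Var}[X_t\mid\mathcal F_{r,u}]&=F\,K_{r,u}(X_r,X_u),\qquad F=\frac{(u-t)(t-r)}{D(r,u)} .
\end{aligned}\tag{1}
$$

A *standard quadratic harness* satisfies (1), $EX_t=0$ and $EX_tX_u=\min(t,u)$. Its time set is $(0,\infty)$ unless stated otherwise. A *pinned harness* from $(r,x)$ to $(v,y)$, where $0<r<v$, is a process on $[r,v]$ that satisfies (1) there and has $X_r=x$, $X_v=y$. Laws and weak convergence always refer to finite-dimensional distributions.

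For a pinned harness with $K_0:=K_{r,v}(x,y)>0$, set
$$Y_t=\frac{(1+t)X_{(r+tv)/(1+t)}-x-ty}{m},\qquad m=(v-r)\sqrt{K_0/D(r,v)},\tag{2}$$
and let $\tilde\eta,\tilde\theta,\tilde\sigma,\tilde\tau,\tilde\gamma$ be the parameters of the polynomial
$$\tilde K(a,b)=K_{r,v}(x+mb,\,y+ma)/K_0.\tag{3}$$

### 1.2. Previous results

Up to a scaling of time, the main theorem of Bryc and Wesołowski [BW, Theorem 2.2] says the following. If a bridge of a standard quadratic harness exists and $K_0>0$, then (2) is a standard quadratic harness with parameters (3). To pass from parameters to laws, they conjectured that the five parameters determine a standard quadratic harness on $(0,\infty)$ [BW, Conjecture 1.6].

The best results known to me are these.

* The conjecture holds for special families, such as the Meixner and $q$-Meixner processes [We, BW05].
* Assuming all moments finite, Bryc, Matysiak and Wesołowski [BMW] derived recurrences for orthogonal martingale polynomials. They obtained uniqueness when the recurrence coefficients are bounded.
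* Szabłowski [Sz] analysed these recurrences and obtained compact support for $\gamma<1-2s$. He left moment determinacy open in some cases with $\gamma=1-2s$.
* All moments are finite if $\sigma\tau=0$ [BMW]. For $\sigma\tau>0$, Bryc [B1] proved finiteness of moments of order at most $1/(240s)$. He noted that order $2+1/s$ can fail, and asked for the optimal constant. He also conjectured that all moments are finite in the lower range when $\sigma\tau$ is small, and recorded Wesołowski's conjecture that $X_t$ is then bounded if $\gamma<1-2s$.
* The uniqueness conjecture is restated in [BWZ, Remark 4.8]. Non-uniqueness is shown there for the different problem in which the constant term of $K$ is zero.

### 1.3. New results

**Theorem A (bridges).** *Let the parameters be in the lower range.*

1. *There is at most one law $\Pi_{r,v}^{x,y}$ of a pinned harness from $(r,x)$ to $(v,y)$ with finite fourth moments. It is Markov and has all moments. It is the straight segment if $K_0=0$. Otherwise its transform (2) is the unique process of Theorem B with parameters (3).*
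2. *The set of $(r,v,x,y)$ for which $\Pi_{r,v}^{x,y}$ exists is closed in $\{0<r<v\}$, and $\Pi$ is weakly continuous on it.*
3. *Let $Z$ be a standard quadratic harness on any open interval, with finite fourth moments, and let $r<v$ lie in that interval. Then $\Pi_{r,v}^{x,y}$ exists for every $(x,y)$ in the support of $(Z_r,Z_v)$. The conditional law of $(Z_t)_{r\le t\le v}$ given $\mathcal F_{r,v}$ is $\Pi_{r,v}^{Z_r,Z_v}$. Every bridge of $Z$ from $(r,x)$ to $(v,y)$ in the sense of [BW, Definition 1.1] has law $\Pi_{r,v}^{x,y}$.*

**Theorem B (uniqueness).** *In the lower range there is, for given parameters, at most one law of a standard quadratic harness with finite fourth moments. It is Markov. If $\gamma<1-2s$, each $X_t$ is bounded.*

**Theorem C (non-uniqueness).** *For every $(\sigma,\tau,\gamma)$ in the upper range there are $\eta,\theta$ and two standard quadratic harnesses with these five parameters and different one-dimensional laws.*

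*The parameters of the examples with $\gamma<1+2s$ form a nonempty open subset of $\mathbb R^5$. For these parameters and any $0<r<v$, there are also two pinned harnesses on $[r,v]$ with the same endpoints and different laws. If $s<1/2$, all these processes have finite fourth moments.*

**Theorem D (moments).** *Let $X$ be a standard quadratic harness.*

1. *$E|X_t|^p<\infty$ for $0<p<2+1/s$.*
2. *In the lower range, $EX_t^4<\infty$ if $s\le 9/10$.*
3. *In the lower range, finite fourth moments imply finite moments of all orders.*

Thus, for $s\le9/10$ and with no moment assumption, **the uniqueness conjecture holds for all $\eta,\theta$ if and only if $\gamma\le1-2\sqrt{\sigma\tau}$.** For processes on the half-line, Theorems B and D also settle the integrability and boundedness questions of [B1] in our parameter range.

Two questions remain open. In the lower range with $9/10<s<1$, which forces $\gamma<-4/5$, I do not exclude further solutions with infinite fourth moment. In the upper range, I do not determine all the pairs $(\eta,\theta)$ for which uniqueness fails.

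## 2. Preliminaries

Let $X$ be a standard quadratic harness. Time inversion $X_t\mapsto tX_{1/t}$ exchanges $(\eta,\sigma)$ with $(\theta,\tau)$. The scaling $X_t\mapsto c^{-1}X_{c^2t}$ changes the parameters to $(c\eta,\theta/c,c^2\sigma,\tau/c^2,\gamma)$.

Put $X_0=0$, $\mathcal F_t=\sigma(X_r:r\le t)$ and $\mathcal G_u=\sigma(X_v:v\ge u)$. By $L^2$ convergence, (1) extends to $r=0$ with $\mathcal F_{0,u}=\mathcal G_u$. Sending the last time to infinity gives
$$E[X_u\mid\mathcal F_t]=X_t,\qquad \operatorname{Var}[X_u\mid\mathcal F_t]=\frac{u-t}{1+\sigma t}(1+\eta X_t+\sigma X_t^2).\tag{4}$$
Jensen's inequality gives $\|X_t\|_p\le\|X_u\|_p\le(u/t)\|X_t\|_p$ for $t<u$ and $p\ge 1$. So integrability does not depend on time.

The factor $F$ in (1) is forced by the other conditions. Indeed, linear regression and the standard mean and covariance give
$$E\operatorname{Var}[X_t\mid\mathcal F_{r,u}]=\frac{(u-t)(t-r)}{u-r},\qquad EK_{r,u}(X_r,X_u)=\frac{D(r,u)}{u-r}.\tag{5}$$
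It therefore suffices to know that the conditional variance is some nonrandom multiple of $K_{r,u}$.

A pinned harness has affine mean and
$$\operatorname{Cov}(X_t,X_u)=(t-r)(v-u)K_0/D(r,v),\qquad t\le u.\tag{6}$$

**Lemma 1.** *(a) A standard or pinned harness defined on a dense set of times, containing the endpoints in the pinned case, extends to all times.*

*(b) Suppose a sequence of standard or pinned harnesses has parameters and endpoints converging to admissible values, and bounded third absolute moments at each interior time. Then a subsequence converges weakly to a harness of the same kind with the limiting data.*

*Proof.* Conditions (1) say that $E[(X_t^d-q_d(X_r,X_u))g]=0$ for $d=1,2$. Here $q_d$ is a polynomial of degree at most $d$, continuous in the times and parameters, and $g$ is any bounded continuous function of finitely many coordinates outside $(r,u)$. These identities pass to weak limits when the squares are uniformly integrable.

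The mean and covariance are continuous, so (a) follows by extension in $L^2$. For (b), extract a subsequence converging at the rational times and extend the limit in the same way. The means and covariances converge locally uniformly, which gives convergence at all times. ∎

## 3. Polynomial regressions

In this section the parameters are in the lower range. Define, as in [Sz],
$$z_0=0,\qquad z_{n+1}=T(z_n),\qquad T(z)=\frac{1+\gamma z}{1-\omega z}.$$

**Lemma 2.** *We have $z_n\ge0$ and $sz_n<1$. If $\gamma=1-2s$, then $z_n=n/(1+(n-1)s)$. If $\gamma<1-2s$, then $z_n\to z_*$, where $sz_*<1$ and*
$$q:=\frac{\gamma+\omega z_*}{1-\omega z_*}\in(-1,1).$$

*Proof.* The case of equality follows by induction. Otherwise let $\varrho=\sqrt{(1-\gamma)^2-4\omega}>0$. The fixed points of $T$ are $z_*=2/(1-\gamma+\varrho)$ and $1/(\omega z_*)\in(1,\infty]$. We have $sz_*<1$ and $q=(1+\gamma-\varrho)/(1+\gamma+\varrho)$.

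If $\gamma+\omega\ge0$, then $T$ is nondecreasing on $[0,z_*]$, so $z_n\uparrow z_*$. If $\gamma+\omega<0$, then $T$ is decreasing on $[0,1]$, with $T(0)=1$ and $T(1)>0$. So $T\circ T$ is an increasing Möbius map of $[0,1]$ into itself, other than the identity. Its only fixed point there is $z_*$, and both $z_{2n}$ and $z_{2n+1}$ converge to it. ∎

Put $\ell_j(t)=1+\sigma z_jt$ and
$$\lambda_k(t,u)=\prod_{j<k}\frac{\ell_j(u)}{\ell_j(t)},\qquad \mu_k(t,u)=\prod_{j<k}\frac{t+\tau z_j}{u+\tau z_j}.$$
By (1), the quadratic part of $E[X_t^2\mid\mathcal F_{r,u}]$ is $\mathsf AX_r^2+\mathsf BX_rX_u+\mathsf CX_u^2$, where
$$\mathsf A=\frac{(u-t)D(t,u)}{(u-r)D(r,u)},\qquad \mathsf B=\frac{(1+\gamma)F}{u-r},\qquad \mathsf C=\frac{(t-r)D(r,t)}{(u-r)D(r,u)}.$$
Let $f(t)=f_1t+f_0$ and $g(t)=g_1t+g_0$, with coefficients that need not commute. Comparing the four coefficients gives
$$
\begin{aligned}
f(t)g(t)-\mathsf Af(r)g(r)&-\mathsf Bf(r)g(u)-\mathsf Cf(u)g(u)\\
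&=F\,(f_1g_0-\gamma f_0g_1-\tau f_1g_1-\sigma f_0g_0).
\end{aligned}\tag{7}
$$

The next lemma uses the double-conditioning argument of [BMW], with only finitely many moments.

**Lemma 3.** *Let $X$ be a standard quadratic harness with finite $n$-th moments. For $k\le n$ and $0\le t<u$, $E[X_u^k\mid\mathcal F_t]$ is a polynomial in $X_t$ with leading term $\lambda_k(t,u)X_t^k$. Its coefficients are continuous functions of the times and parameters alone. For $t>0$, likewise, $E[X_t^k\mid\mathcal G_u]$ is a polynomial in $X_u$ with leading term $\mu_k(t,u)X_u^k$.*

*Proof.* By time inversion it suffices to prove the first statement. For $k\le2$ it is (4).

Let $3\le k\le n$ and $0\le r<t<u$, and write $H_t=E[X_t^k\mid\mathcal F_r]$. Compute $E[X_tX_u^{k-1}\mid\mathcal F_r]$ and $E[X_t^2X_u^{k-2}\mid\mathcal F_r]$ in two ways, conditioning first on $\mathcal F_t$ or on $\mathcal F_{r,u}$. By induction,
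$$
\begin{aligned}
\lambda_{k-1}(t,u)H_t-\tfrac{t-r}{u-r}H_u&=\tfrac{u-t}{u-r}\lambda_{k-1}(r,u)X_r^k+\cdots,\\
\lambda_{k-2}(t,u)H_t-\mathsf CH_u&=\big(\mathsf A\lambda_{k-2}(r,u)+\mathsf B\lambda_{k-1}(r,u)\big)X_r^k+\cdots,
\end{aligned}
$$
where the dots are known polynomials in $X_r$ of degree less than $k$.

The determinant of this system is a nonzero multiple of
$$\ell_{k-2}(t)D(r,u)-\ell_{k-2}(u)D(r,t)=(u-t)(1-\omega z_{k-2})\ell_{k-1}(r)>0.$$
So $H_t$ and $H_u$ are polynomials of the required kind. The values $\lambda_k(r,t)$ and $\lambda_k(r,u)$ solve the system for the leading coefficients. The first equation holds because $\ell_{k-1}$ is affine. The second is (7) with $f=\ell_{k-1}$ and $g=\ell_{k-2}$, whose right side vanishes by the recursion for $z_n$. ∎

## 4. Proof of Theorem D

In parts 1 and 2 we use, as in [B1], the pair
$$U=X_t/\sqrt t,\qquad V=\sqrt t\,X_{1/t},$$
with $t<1$ close to $1$. It satisfies $E[V\mid U]=tU$ and $E[U\mid V]=tV$.

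### Part 1

Since $s<1$, we may assume $p\ge3$. By scaling, we may also assume $\sigma,\tau\le s'$, where $p<2+1/s'$.

For $R>0$ put $w(x)=\min(|x|,R)^{p-2}$ and $g(x)=xw(x)$. We claim that
$$\frac{g(y)-g(x)}{y-x}\le\frac{p-1}2\,\big(w(x)+w(y)\big),\qquad x\ne y.\tag{8}$$
If $xy\le0$, the left side is a weighted mean of $w(x)$ and $w(y)$. If $0\le x<y\le R$, (8) is the trapezoid bound for the mean of the convex function $g'$. Beyond $R$ we have $g'=w=R^{p-2}$, so the bound persists for $y>R$. The remaining cases follow by symmetry.

Multiply (8) by $(y-x)^2$ and take expectations:
$$(1-t)E\big[U^2w(U)+V^2w(V)\big]\le\frac{p-1}2E\big[(V-U)^2(w(U)+w(V))\big].$$
By (4), $E[(V-U)^2\mid U]/(1-t)$ is a quadratic polynomial in $U$ whose $U^2$ coefficient is
$$1-t+\frac{(1+t)\sigma t}{1+\sigma t}\longrightarrow\frac{2\sigma}{1+\sigma}\qquad(t\uparrow1).$$
The same holds given $V$, with $\tau$ in place of $\sigma$.

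Since $(p-1)s'/(1+s')<1$, we can fix $t$ and constants $\delta,C>0$, independent of $R$, such that
$$E\big[(2\delta U^2-C)w(U)+(2\delta V^2-C)w(V)\big]\le0.$$
The function $(\delta x^2-C)w(x)$ is bounded below uniformly in $R$. Letting $R\to\infty$ gives $U,V\in L^p$.

For later use, note that the resulting bound depends only on $p,\sigma,\tau$ and an upper bound for $|\eta|+|\theta|$.

### Part 2

By part 1 and scaling we may assume $\sigma=\tau=s>0$. Let $p=\sup\{p':X_1\in L^{p'}\}$. Then $p>3$ by part 1. Suppose that $p=3+\nu$ with $0<\nu\le1$. Define the continuous function
$$G(x,y)=|x|^p\,P(y/x),\qquad P(\rho)=(\rho-1)^2\Big(\frac{26}{25}+\frac\nu2\rho\Big)+\rho-1,$$
with $G(0,y)=0$.

**Step 1: $G(x,y)+G(y,x)\ge0$.** By symmetry, homogeneity and continuity it suffices to take $x=1$ and $y=\rho$ with $|\rho|>1$. Writing $\rho^{\langle a\rangle}=|\rho|^a\operatorname{sgn}\rho$, we must show
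$$\frac{26}{25}\big(1+|\rho|^{1+\nu}\big)+\frac\nu2\big(\rho+\rho^{\langle\nu\rangle}\big)-\frac{\rho^{\langle2+\nu\rangle}-1}{\rho-1}\ge0.\tag{9}$$

For $\rho>1$, convexity of $\rho^{\nu-1}$ gives
$$\frac{\rho^{2+\nu}-1}{\rho-1}=1+\rho^{1+\nu}+\rho\,\frac{\rho^\nu-1}{\rho-1}\le1+\rho^{1+\nu}+\frac\nu2(\rho+\rho^\nu),$$
which proves (9).

For $\rho=-\xi$ with $\xi=e^l>1$, we have
$$1+\xi^{1+\nu}-\frac{\xi^{2+\nu}+1}{\xi+1}=\frac{\xi+\xi^{1+\nu}}{1+\xi}\ge\xi^\nu .$$
So it suffices to show
$$\xi^\nu\Big(\frac2{25}+\frac{2-\nu}{\xi}\Big)\ge\nu.\tag{10}$$
If $l\le2$, this follows from $\xi^{1-\nu}\le e^{2(1-\nu)}\le(2-\nu)/\nu$.

If $l\ge2$, use $\xi^\nu\ge e\nu l$ to reduce (10) to $\frac2{25}l+le^{-l}\ge e^{-1}$. The function $le^{-l}$ is convex on $[2,\infty)$, and its tangent at $7/2$ gives
$$le^{-l}\ge e^{-7/2}\Big(\frac{49}4-\frac52l\Big).$$
Since $\frac52e^{-7/2}<\frac2{25}$ and $e^{5/2}<\frac{49}4$, (10) follows.

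**Step 2: the conditional means of $G$ are negative at infinity.** By Lemma 3, for $k\le3$ both $E[V^k\mid U]$ and $E[U^k\mid V]$ have leading coefficient
$$\prod_{j<k}\frac{t+sz_j}{1+sz_jt}=1-(1-t)\sum_{j<k}\chi_j+o(1-t),\qquad \chi_j=\frac{1-sz_j}{1+sz_j}.$$
Here $\chi_0=1$ and $\chi_1=\frac{1-s}{1+s}\ge\frac1{19}$. Since $z_2\le2/(1+s)$, we also have $\chi_2\ge\frac{1-s}{1+3s}\ge\chi_1/2$.

Hence $E[G(U,V)\mid U]$ is a locally bounded function of $U$, equal to $|U|^p(\Lambda_t+O(1/|U|))$ at infinity, where
$$\lim_{t\uparrow1}\frac{\Lambda_t}{1-t}=-1+\frac{26}{25}(1-\chi_1)+\frac\nu2(\chi_1-\chi_2)\le\frac1{25}-\frac{79}{100}\cdot\frac1{19}<0.$$
The same holds with $U$ and $V$ exchanged. So we can fix $t$ and $\delta,C>0$ with
$$E[G(U,V)\mid U]\le C-2\delta|U|^p,\qquad E[G(V,U)\mid V]\le C-2\delta|V|^p.\tag{11}$$

**Step 3: truncation.** Let $0<\varepsilon<\nu$ and $\varphi(x)=\min(|x|^\varepsilon,R^{2\varepsilon}|x|^{-\varepsilon})$. If $0<\xi=|x/y|\le1$, then
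$$|G(x,y)|\le C'\xi^\nu|y|^p,\qquad |\varphi(x)-\varphi(y)|\le(\xi^{-\varepsilon}-1)\varphi(y).$$
Moreover $\sup_{0<\xi\le1}\xi^\nu(\xi^{-\varepsilon}-1)\to0$ as $\varepsilon\to0$. By Step 1 we can therefore fix $\varepsilon$ such that, for all $x,y,R$,
$$G(x,y)\varphi(x)+G(y,x)\varphi(y)\ge-\delta\big(|x|^p\varphi(x)+|y|^p\varphi(y)\big).$$
For fixed $R$, each term is $O(|x|^{p-\varepsilon}+|y|^{p-\varepsilon})$, so it is integrable at $(U,V)$. Taking expectations and using (11),
$$\delta\,E\big[|U|^p\varphi(U)+|V|^p\varphi(V)\big]\le C\,E\big[|U|^\varepsilon+|V|^\varepsilon\big].$$
Letting $R\to\infty$ gives $U\in L^{p+\varepsilon}$, a contradiction. Hence $p>4$.

### Part 3

Let $n\ge6$ be even, and assume that moments of order $n-2$ are finite. Fix $0<t<u$. Since $\omega z_iz_j<1$ by Lemma 2,
$$\frac{\ell_i(u)}{\ell_i(t)}<\frac{u+\tau z_j}{t+\tau z_j}\qquad\text{for all }i,j.$$
So there is $c>0$ with $\lambda_{n-2}/\lambda_{n-4}<c^2<\mu_2/\mu_4$, all evaluated at $(t,u)$. Put
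$$H=X_t^2X_u^{n-4}(X_u^2-c^2X_t^2).$$
Pointwise,
$$H\,\mathbf 1_{\{|X_u|\le R\}}\le H\,\mathbf 1_{\{|cX_t|\le R\}}.$$
Both sides are integrable, because $H$ has degree at most $n-2$ in each variable. By Lemma 3,
$$E\big[f(X_u);\,|X_u|\le R\big]\le E\big[g(X_t);\,|cX_t|\le R\big],$$
where $f$ and $g$ are polynomials of degree $n$. Their leading coefficients are $\mu_2-c^2\mu_4>0$ and $\lambda_{n-2}-c^2\lambda_{n-4}<0$ respectively. Thus $g$ is bounded above, and letting $R\to\infty$ gives $X_u\in L^n$. Induction completes the proof. ∎

## 5. Proof of Theorem B

By Theorem D all moments are finite. By Lemma 3 at time $0$, the moments of each $X_u$ depend only on the parameters.

It suffices to prove that these moment problems are determinate. Then the marginal laws are unique, and polynomials are dense in their $L^2$ spaces by M. Riesz's theorem [A]. Lemma 3 then shows that, for bounded Borel $f$, $E[f(X_u)\mid\mathcal F_t]$ is a function of $X_t$ determined by the parameters. This gives both the Markov property and uniqueness.

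If one $X_u$ has finite support, apply Lemma 3 to a nonzero polynomial vanishing on that support. It shows that every $X_t$ has finite support, and we are done. So assume that all supports are infinite.

### 5.1. The Jacobi matrix

We rederive the recurrences of [BMW, Sz] in the form we need. Let $p_n(\cdot;t)$ be the monic orthogonal polynomials of $X_t$, with
$$xp_n=p_{n+1}+b_n(t)p_n+a_n(t)^2p_{n-1},\qquad a_0=0,\quad a_n>0\ \ (n\ge1).$$

By Lemma 3, $E[p_n(X_u;u)\mid\mathcal F_t]$ is a polynomial in $X_t$ orthogonal to all lower degrees. It therefore equals $\lambda_n(t,u)p_n(X_t;t)$. The analogous backward identity holds with $\mu_n$, and hence
$$\lambda_n(t,u)\,Ep_n(X_t;t)^2=\mu_n(t,u)\,Ep_n(X_u;u)^2.$$
Taking ratios for consecutive $n$ gives constants $w_n>0$, with $w_0=1$, such that
$$a_{n+1}(t)^2=w_n(1+\sigma z_nt)(t+\tau z_n).\tag{12}$$

Let $J_t$ be the matrix of multiplication by $x$ in the basis of martingale polynomials $p_n(x;t)/\prod_{j<n}\ell_j(t)$. In these bases, forward conditional expectation is the identity matrix.

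Compute $E[X_t^df(X_u)\mid\mathcal F_r]$ in two ways, for polynomials $f$. For $d=1$ this shows that $J_t=t\mathsf x+\mathsf y$ is affine in $t$. In particular $b_n(t)=c_nt+d_n$, with $c_0=d_0=0$, and
$$\mathsf xe_n=\sigma z_ne_{n+1}+c_ne_n+w_{n-1}e_{n-1},\qquad \mathsf ye_n=e_{n+1}+d_ne_n+\tau z_{n-1}w_{n-1}e_{n-1}.$$
For $d=2$ it gives
$$J_t^2=\mathsf AJ_r^2+\mathsf BJ_rJ_u+\mathsf CJ_u^2+F(1+\theta\mathsf x+\eta\mathsf y).$$
By (7), this is $\mathsf{xy}-\gamma\mathsf{yx}=1+\theta\mathsf x+\eta\mathsf y+\tau\mathsf x^2+\sigma\mathsf y^2$. The two diagonals adjacent to the main one read
$$
\begin{aligned}
(1-\omega z_n)c_{n+1}-\sigma(1+\gamma z_n)d_{n+1}&=(\gamma+\omega z_n)c_n+\sigma(1-z_n)d_n+\eta+\theta\sigma z_n,\\
(1-\omega z_n)d_{n+1}-\tau(1+\gamma z_n)c_{n+1}&=(\gamma+\omega z_n)d_n+\tau(1-z_n)c_n+\theta+\eta\tau z_n.
\end{aligned}\tag{13}
$$
For $n\ge1$, the main diagonal reads
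$$(1-2\omega z_n-\gamma\omega z_n^2)w_n=(\gamma+2\omega z_{n-1}-\omega z_{n-1}^2)w_{n-1}+K(c_n,d_n).\tag{14}$$

### 5.2. The case $\gamma<1-2s$

By Lemma 2, the coefficient matrices on the two sides of (13) converge to $(1-\omega z_*)M$ and $(\gamma+\omega z_*)M$, where
$$M=\begin{pmatrix}1&-\sigma z_*\\-\tau z_*&1\end{pmatrix}$$
is invertible. So (13) is an affine recursion whose linear part tends to $qI$ and whose constant term is bounded. Since $|q|<1$, the sequence $(c_n,d_n)$ is bounded.

The two coefficients in (14) tend to $(1-\omega z_*)(1-\omega z_*^2)$ and $(\gamma+\omega z_*)(1-\omega z_*^2)$. So $w_n$ is bounded for the same reason. The Jacobi matrix is therefore bounded, and $X_t$ has compact support.

### 5.3. The case $\gamma=1-2s$

Each of the following conditions implies determinacy:

* (i) $a_n=O(n)$;
* (ii) $\pm b_n=a_n+a_{n+1}+O(1)$, for one fixed sign.

Condition (i) is a case of Carleman's criterion [A]. Condition (ii) is of a type due to Wouk [Wo], and has a short proof. By reflection take the plus sign, and choose a real $x$ with $b_n-x\ge a_n+a_{n+1}$ for all $n$. Let $y_n$ be $(-1)^n$ times the $n$-th orthonormal polynomial at $x$. By induction,
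$$a_{n+1}(y_{n+1}-y_n)\ge a_n(y_n-y_{n-1})\ge0.$$
So $y_n\ge1$ and $\sum y_n^2=\infty$, which implies determinacy [A].

**Suppose $s=0$.** Then $\gamma=1$, and by time inversion we may take $\sigma=0$. The solution of (13) and (14) is
$$c_n=\eta n,\qquad d_n=\theta n+\eta\tau n(2n-1),\qquad w_n=(n+1)(1+\eta\theta n+\eta^2\tau n^2).$$
If $\eta\tau=0$, then (i) holds. Otherwise put $k=\theta/(\eta\tau)+t/\tau$. Then
$$a_{n+1}=|\eta\tau|\Big(n^2+\frac{k+1}2n\Big)+O(1),\qquad b_n=\eta\tau\big(2n^2+(k-1)n\big),$$
so (ii) holds.

**Suppose $s>0$.** Scale so that $\sigma=\tau=s$, and put $\kappa=(1-s)/s$, so that $sz_n=n/(n+\kappa)$. Let
$$u_n=c_n+d_n,\qquad v_n=c_n-d_n,\qquad \Gamma=\frac{\eta+\theta}{(1-s)\kappa}.$$
The sum and difference of the equations (13) are
$$u_{n+1}-u_n=\Gamma(2n+\kappa),\qquad (2n+\kappa+2)v_{n+1}=(2n+\kappa-2)v_n+\frac{\eta-\theta}s .$$
For $n\ge1$, $v_{n+1}$ is a convex combination of $v_n$ and a fixed constant, so $v_n$ is bounded. With $N=2n-1+\kappa$, the first equation gives $u_n=\Gamma N^2/4+O(1)$.

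Now $K(c,d)=1+\theta c+\eta d+s(c-d)^2$. In terms of $W_n=w_n/(n+\kappa)^2$, equation (14) becomes
$$(N+2)W_n-(N-2)W_{n-1}=\frac{K(c_n,d_n)}{(1-s)\kappa}=\frac{\Gamma^2}8N^2+O(1).$$
Multiply by $N$ and sum, using $8N^3=N^2(N+2)^2-(N-2)^2N^2$. This gives
$$W_n=\frac{\Gamma^2}{64}(N+1)^2+O(1).$$
By (12),
$$a_{n+1}^2=\tfrac14W_n\big[(1+t)^2(N+1)^2-(1-t)^2\kappa^2\big].$$
If $\Gamma=0$, then (i) holds. Otherwise
$$a_{n+1}=\frac{|\Gamma|(1+t)}{16}(N+1)^2+O(1),\qquad b_n=\frac{\Gamma(1+t)}8N^2+O(1),$$
so (ii) holds. ∎

## 6. Proof of Theorem A

**Part 1.** By (6), $K_0\ge0$, and the process is the segment if $K_0=0$.

If $K_0>0$, we repeat the computation of [BW]. By (6), the process $Y$ in (2) is centred with covariance $\min(t,u)$. The line $at+b$ for $Y$ corresponds to the line for $X$ with values $x+mb$ at $r$ and $y+ma$ at $v$. Hence $Y$ has linear regressions, and its conditional variances are nonrandom multiples of (3). By (5), $Y$ is a standard quadratic harness.

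Write $D=D(r,v)$. Reading off the coefficients of (3),
$$\tilde\sigma=\frac{D(v,v)}D,\qquad\tilde\tau=\frac{D(r,r)}D,\qquad1-\tilde\gamma=\frac{2\sigma rv+2\tau+(1-\gamma)(r+v)}D .$$
All three are nonnegative, and
$$1+\tilde\gamma=\frac{(1+\gamma)(v-r)}D>0,\qquad(1-\tilde\gamma)^2-4\tilde\sigma\tilde\tau=\frac{(v-r)^2}{D^2}\big((1-\gamma)^2-4\omega\big)\ge0.$$
Thus $-1<\tilde\gamma\le1-2\sqrt{\tilde\sigma\tilde\tau}$, and in particular $\tilde\sigma\tilde\tau<1$. So Theorems B and D(3) apply to $Y$.

**Part 2.** Take a convergent sequence of endpoint data for which $\Pi$ exists.

If $K_0=0$ in the limit, then by (6) the laws converge to the segment, which is then a pinned harness.

If $K_0>0$ in the limit, the parameters (3) converge within the lower range. By Lemma 3 the fourth moments stay bounded. By Lemma 1 and Fatou's lemma, every subsequence has a further subsequence converging to a pinned harness with finite fourth moments. Part 1 identifies the limit.

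**Part 3.** Fix a countable dense subset of $[r,v]$ containing $r$ and $v$. Take a regular conditional law, given $\mathcal F_{r,v}$, of $Z$ restricted to this set. On this set, (1) amounts to countably many of the identities in the proof of Lemma 1, and each of them holds conditionally on $\mathcal F_{r,v}$.

So almost surely the conditional law extends to a pinned harness with finite fourth moments. By part 1 it equals $\Pi_{r,v}^{Z_r,Z_v}$. The countable set was arbitrary, so this identifies all conditional finite-dimensional distributions. A set of full measure is dense in the support, so part 2 gives existence on the whole support.

Finally, let $X$ be a bridge in the sense of [BW]. By that definition:

* $X$ tends to $x$ and $y$ in probability at the two ends;
* its finite-dimensional laws are absolutely continuous with respect to those of $Z$;
* it has the same two-sided conditional laws as $Z$.

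Let $g$ be a bounded continuous function of finitely many coordinates in $(r',v')$, where $r<r'<v'<v$. Then
$$Eg(X)=E\,\Pi_{r',v'}^{X_{r'},X_{v'}}(g).$$
Let $r'\downarrow r$ and $v'\uparrow v$. By part 2, $Eg(X)=\Pi_{r,v}^{x,y}(g)$. ∎

## 7. Proof of Theorem C

We build a Markov process from a beta integral, following the pattern of [BW10, B2]. Here the integral is the hyperbolic Askey–Wilson integral. Its transition kernels continue analytically, and stay positive, beyond the angle $\pi$. This produces two different starting states with the same cosine.

Scale so that $\sigma=\tau=s$, and assume first that $|1-\gamma|<2s$. Define $L\in(0,\pi)$ and $\phi\in(0,\pi/2)$ by
$$1-\gamma=2s\cos L,\qquad 1+\gamma=2s\sin L\cot\phi.\tag{15}$$
Adding these gives $s=\sin\phi/\sin(L+\phi)$, so $L+\phi<\pi$.

### 7.1. The beta integral

Let $S$ be the hyperbolic gamma function with periods $2\phi$ and $2\pi$, and put $Q=2\phi+2\pi$. We use the following standard facts [R97].

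* $S$ is meromorphic, with poles at $-2j\phi-2k\pi$ and zeros at $Q+2j\phi+2k\pi$, for integers $j,k\ge0$.
* $S$ is positive on $(0,Q)$, satisfies $S(\bar z)=\overline{S(z)}$, and has residue $\sqrt{\phi/\pi}$ at $0$.
* It satisfies
$$S(z+2\phi)=2\sin\tfrac z2\,S(z),\qquad S(z+2\pi)=2\sin\tfrac{\pi z}{2\phi}\,S(z),\qquad S(z)S(Q-z)=1.\tag{16}$$
* Locally uniformly in real $a$,
$$|S(a+iy)|\sim\exp\frac{(a-Q/2)|y|}{4\phi}\qquad(|y|\to\infty).\tag{17}$$

On $(0,\infty)$ put
$$\mathfrak m(dy)=\frac{dy}{\sqrt{4\pi\phi}\,S(2iy)S(-2iy)}=\frac{2}{\sqrt{\pi\phi}}\sinh y\,\sinh\frac{\pi y}\phi\,dy.$$
The hyperbolic Askey–Wilson integral [R03, St], in the normalization of [SS, (63)], is
$$\int_0^\infty\prod_{j=1}^4S(a_j+iy)S(a_j-iy)\,\mathfrak m(dy)=\frac{\prod_{j<k}S(a_j+a_k)}{S(a_1+a_2+a_3+a_4)}.\tag{18}$$
It holds for $\operatorname{Re}a_j>0$ and $\operatorname{Re}\sum a_j<Q$.

For $0<h\le L$ define
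$$k_h(\vartheta,\zeta)=\frac1{S(2h)}\prod_{\pm,\pm}S(h\pm\vartheta\pm\zeta).$$
Let $h,h'>0$ with $H=h+h'\le L$, and let $\vartheta,\vartheta'$ be purely imaginary. Apply (18) with $a_{1,2}=h\pm\vartheta$ and $a_{3,4}=h'\pm\vartheta'$. It shows that
$$\frac{k_h(\vartheta,iy)\,k_{h'}(iy,\vartheta')}{k_H(\vartheta,\vartheta')}\,\mathfrak m(dy)\tag{19}$$
is a probability measure.

Write $x=\cos\vartheta$, $x'=\cos\vartheta'$ and $\xi=\cosh y$. By (16), replacing $a_j$ by $a_j+2\phi$ multiplies the integrand in (18) by $2(\xi-\cos a_j)$. Since $H+\phi<\pi$, we may shift either or both of $a_1,a_2$. Under (19) this gives
$$E[\xi-\cos(h\pm\vartheta)]=\frac{\sin h}{\sin H}\big(x'-\cos(H\pm\vartheta)\big),$$
$$E\prod_\pm\big(\xi-\cos(h\pm\vartheta)\big)=\frac{\sin h\sin(h+\phi)}{\sin H\sin(H+\phi)}\prod_\pm\big(x'-\cos(H\pm\vartheta)\big).$$
The last product equals
$$\mathcal K_H(x,x'):=x^2+x'^2-2xx'\cos H-\sin^2H.$$
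Therefore
$$E\xi=\frac{x\sin h'+x'\sin h}{\sin H},\qquad \operatorname{Var}\xi=\frac{\sin\phi\,\sin h\,\sin h'}{\sin(H+\phi)}\cdot\frac{\mathcal K_H(x,x')}{\sin^2H}.\tag{20}$$

### 7.2. Continuation beyond $\pi$

Our state space is
$$\mathcal E=i[0,\infty)\cup[0,\pi+\phi).$$
The map $\vartheta\mapsto\vartheta^2$ identifies it with a real interval. Call a function on $\mathcal E$ *analytic* if it is real-analytic in $\vartheta^2$. Such a function extends to an even holomorphic function near $\mathcal E\cup(-\mathcal E)$.

Fix $y_L>0$. Put $x_L=\cosh y_L$ and $g_\alpha(\vartheta)=k_{L-\alpha}(\vartheta,iy_L)$ for $0\le\alpha<L$. The function $g_\alpha$ is analytic and strictly positive on $\mathcal E$, because its four factors form conjugate pairs and avoid the zeros and poles of $S$.

Let $0\le\alpha<\beta<L$ and $h=\beta-\alpha$. For real $\vartheta\in\mathcal E$ and $j\ge0$, put $\vartheta_j=\vartheta-h-2j\phi$. When $\vartheta_j>0$, the function
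$$W(\zeta)=\frac{k_h(\vartheta,\zeta)}{\sqrt{4\pi\phi}\,S(2\zeta)S(-2\zeta)}$$
has a simple pole at $\vartheta_j$. By (16), and interpreting removable singularities in $\vartheta$ by continuity, $2\pi$ times its residue is
$$\pi_j(\vartheta)=\frac{S(2\vartheta-2j\phi)\,S(2h+2j\phi)}{S(2h)\,S(2\vartheta_j)\prod_{l=1}^j4\sin(l\phi)\sin(\vartheta_j+l\phi)}.\tag{21}$$
We take (21) as the definition of $\pi_j$.

**These weights are positive.** Since $\vartheta<\pi+\phi$, all arguments of $S$ in (21) lie in $(0,Q)$. Also, for $1\le l\le j$,
$$0<l\phi<\vartheta_j+l\phi\le\vartheta-h-j\phi<\pi.$$
Formula (21) further shows that $\pi_j$ is analytic up to and through the point $\vartheta_j=0$, where it vanishes.

Define positive kernels on $\mathcal E$ by
$$P_{\alpha,\beta}f(\vartheta)=\frac1{g_\alpha(\vartheta)}\Big[\int_0^\infty k_h(\vartheta,iy)(g_\beta f)(iy)\,\mathfrak m(dy)+\sum_{j:\,\vartheta_j>0}\pi_j(\vartheta)(g_\beta f)(\vartheta_j)\Big].\tag{22}$$
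The sum is empty for imaginary $\vartheta$. By (17), the density in $y$ has exact order
$$\exp\big(-(p_*+\alpha/\phi)y\big),\qquad p_*=1+\frac{\pi-L}\phi>2,\tag{23}$$
as $y\to\infty$. The corresponding upper bound is locally uniform in complex $\vartheta$.

**Lemma 4.** *If $f$ is analytic on $\mathcal E$ and $f(iy)=O(e^{2y})$, then $P_{\alpha,\beta}f$ is analytic on $\mathcal E$.*

*Proof.* Put $\psi=g_\beta f$. The integral in (22) is
$$I(\vartheta)=\frac1{2i}\int_{i\mathbb R}W\psi\,d\zeta.$$
By (23), it is even and holomorphic in $|\operatorname{Re}\vartheta|<h$. It is also holomorphic near every real $\vartheta\in\mathcal E$ at which no pole of the factors of $k_h$ lies on $i\mathbb R$. Since $\vartheta<2\pi$, the only exceptional points are those where some $\vartheta_j=0$.

Near such a point, let $\mathcal C$ be the imaginary axis with a small fixed indentation to the right of $0$. For nearby real $\vartheta$, the only pole between $i\mathbb R$ and $\mathcal C$ is $|\vartheta_j|$. Since $W\psi$ is even, its residues at $\pm\vartheta_j$ are opposite. So, for either sign of $\vartheta_j$,
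$$I(\vartheta)+\mathbf 1_{\{\vartheta_j>0\}}\pi_j(\vartheta)\psi(\vartheta_j)=\frac1{2i}\int_{\mathcal C}W\psi\,d\zeta+\frac12\pi_j(\vartheta)\psi(\vartheta_j).$$
This also holds when $\vartheta_j=0$: then $\pi_j=0$, and the double zero of $1/(S(2\zeta)S(-2\zeta))$ makes $W$ regular at $0$. The right side is analytic, and so are the remaining terms of (22). ∎

Let $\alpha<\beta<\beta'\le L$. For $d=0,1,2$, let $q_d(x,x')$ be the polynomial for $E\xi^d$ given by (20), with $h=\beta-\alpha$ and $h'=\beta'-\beta$.

For $\beta'=L$ and imaginary $\vartheta$, (19) and (20) give
$$P_{\alpha,\beta}(\cos^d)(\vartheta)=q_d(\cos\vartheta,x_L).\tag{24}$$
By Lemma 4 this holds on all of $\mathcal E$. In particular, the $P_{\alpha,\beta}$ are probability kernels.

For $\beta'<L$, imaginary $\vartheta$ and bounded analytic $f$, Fubini's theorem gives
$$P_{\alpha,\beta}\big(\cos^d\cdot P_{\beta,\beta'}f\big)(\vartheta)=P_{\alpha,\beta'}\big(q_d(\cos\vartheta,\cos(\cdot))\,f\big)(\vartheta).\tag{25}$$
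Both sides are analytic by Lemma 4, so (25) holds on all of $\mathcal E$. The functions $f(\zeta)=e^{i\lambda\zeta^2}$, $\lambda\in\mathbb R$, determine finite signed measures on $\mathcal E$. Hence (25) holds for all bounded Borel $f$.

For $d=0$, (25) is the Chapman–Kolmogorov equation. So there is a Markov process $(\Theta_\alpha)_{0\le\alpha<L}$ with these kernels, started at any point of $\mathcal E$. Put $X_\alpha=\cos\Theta_\alpha$ and $X_L=x_L$. By (24), (25) and the Markov property, $X$ is square-integrable, and its two-sided conditional means and variances on $[0,L]$ are given by (20).

### 7.3. Two harnesses with the same parameters

Fix $0<\epsilon<\phi$ and start $\Theta$ at $\pi+\epsilon$ or at $\pi-\epsilon$. The resulting processes $X^+$ and $X^-$ both start at $x_0=-\cos\epsilon$ and end at $x_L$.

By (22), for $0<\alpha<L$ the law of $X^\pm_\alpha$ consists of a density on $[1,\infty)$ and atoms of positive mass at
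$$-\cos(\alpha\mp\epsilon+2j\phi),\qquad j\ge0,\quad\alpha\mp\epsilon+2j\phi<\pi.\tag{26}$$
The smallest point of its support is $-\cos(\alpha\mp\epsilon)$. So **the laws of $X^+_\alpha$ and $X^-_\alpha$ differ for every $\alpha\in(0,L)$.**

To pass to standard form, define $N>0$ by
$$N^2=s\,\mathcal K_L(x_0,x_L)=s\big[(x_0-x_L\cos L)^2+(x_L^2-1)\sin^2L\big],$$
and put
$$t=\frac{\sin\alpha}{\sin(L-\alpha)},\qquad Y^\pm_t=\frac1N\Big(\frac{\sin L}{\sin(L-\alpha)}X^\pm_\alpha-x_0-tx_L\Big).\tag{27}$$
Call a linear combination of $\cos\alpha$ and $\sin\alpha$ a *sinusoid*. The map (27) takes the sinusoid with values $x_0+Nb$ at $0$ and $x_L+Na$ at $L$ to the line $at+b$.

The mean in (20) is interpolation by a sinusoid, so $Y^\pm$ has the linear regressions in (1). Taking the last time equal to $L$ shows that $Y^\pm$ is a martingale started at $0$. The variance in (20) with $H=L$ gives $E(Y_t^\pm)^2=t$. So $Y^\pm$ has the standard mean and covariance.

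The quantity $\mathcal K_H/\sin^2H$ in (20) is the squared amplitude of the interpolating sinusoid, minus one. It may therefore be evaluated at times $0$ and $L$ instead. Hence the conditional variance of $Y^\pm$ is a nonrandom multiple of
$$\frac{\mathcal K_L(x_0+Nb,\,x_L+Na)}{\mathcal K_L(x_0,x_L)}=1+\theta a+\eta b+s(a^2+b^2)-2s\cos L\,ab,$$
where $at+b$ is the interpolating line and
$$\eta=\frac{2s(x_0-x_L\cos L)}N,\qquad\theta=\frac{2s(x_L-x_0\cos L)}N.\tag{28}$$
By (5) and (15), $Y^+$ and $Y^-$ are standard quadratic harnesses with the same parameters $(\eta,\theta,s,s,\gamma)$ and different one-dimensional laws.

**Openness.** Given $s$ and $\gamma$, the pair $(x_0,x_L)$ ranges over $(-1,-\cos\phi)\times(1,\infty)$. By (28), $(\eta,\theta)$ determines $(x_0/N,x_L/N)$, and then $N^2=s\mathcal K_L(x_0,x_L)$ determines $N$. After undoing the scaling, the five parameters are thus a continuous injective function of $(\sigma,\tau,\gamma,x_0,x_L)$ on an open subset of $\mathbb R^5$. Its image is open, by invariance of domain.

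**Pinned harnesses.** Run the construction of $X^\pm$, with the same $\phi$, on the subinterval of $[0,L]$ that corresponds to $[r,v]$. Then apply the map (27), with its constants unchanged. This map converts (20) into (1), so we obtain two different pinned harnesses with the same endpoints.

**Moments.** By (23), $E|Y_t^\pm|^p<\infty$ exactly when $p<p_*$. Theorem D(1) therefore gives $p_*\ge2+1/s$, which exceeds $4$ if $s<1/2$. On a subinterval the exponent in (23) is larger still.

### 7.4. The boundary $\gamma=1+2s$

Fix $s$ and let $\gamma\uparrow1+2s$. By (15), $\phi\to0$ and $(\pi-L)/\phi\to k:=1+1/s$. Take $\epsilon=\phi/2$ and $y_L=\phi$.

Taylor expansion shows that $x_0-x_L\cos L$, $x_L-x_0\cos L$ and $x_0+x_L$, each divided by $\phi^2$, converge. It also shows that $N/\phi^2\to n_0>0$. So the parameters (28) converge.

The third absolute moments are uniformly bounded, by the note at the end of the proof of Theorem D(1). By Lemma 1, along a subsequence $Y^+$ and $Y^-$ converge to standard quadratic harnesses with equal parameters and $\gamma=1+2s$. By Theorem D(1), the limits have finite fourth moments if $s<1/2$.

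It remains to show that the two limits differ. At $t=1$,
$$Y_1^\pm=\frac{2\cos(L/2)X^\pm_{L/2}-x_0-x_L}N,\qquad 2\cos(L/2)\sim k\phi.$$
The part of the support where $X^\pm_{L/2}\ge1$ escapes to $+\infty$. By (26), the atoms of $X^\pm_{L/2}$ are at
$$\sin\Big(2j\phi\mp\frac\phi2-\frac{\pi-L}2\Big),$$
with argument less than $\pi/2$. The corresponding values of $Y_1^\pm$ stay bounded only if $j$ stays bounded.

Hence the limit law of $Y_1^\pm$ is supported on
$$\Big\{c+\frac k{n_0}\Big(2j\mp\frac12\Big):j\ge0\Big\},$$
with the same constant $c$ for both signs. These two sets are disjoint, so the limits differ. ∎
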